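\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,enumitem,microtype,geometry,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\rd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\mmse}{mmse}
\DeclareMathOperator{\sgn}{sgn}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}

\title{Rate--Distortion Compressibility of Lévy-Driven Processes}
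\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kolmogorov's reverse water-filling formula gives the number of bits needed to encode a Gaussian process with a prescribed mean square error. We prove a counterpart for sparse stochastic processes, the random fields obtained by filtering a Lévy white noise. It determines their rate--distortion function up to constants, at every distortion level and on the torus of any dimension. The Lévy measure is arbitrary. The filter only has to be low-pass, in the sense that its spectral level sets fill a fixed proportion of their bounding boxes, and the constants depend only on this proportion and on the dimension. The formula identifies the full compressibility hierarchy of Lévy noises: it is the pointwise order of their Pruitt functions. For fractional Laplacians, it shows that the Blumenthal--Getoor index gives the exact rate--distortion exponent without any self-similarity, and it yields a sharp local limit theorem. For analytic filters, most of the hierarchy collapses.
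\end{abstract}

\section{Introduction}

A sparse stochastic process is a solution of a linear equation $\mathrm{L}s=w$ driven by a Lévy white noise $w$~\cite{UT}. Lévy processes correspond to $\mathrm{L}=\mathrm{d}/\mathrm{d}t$, and other operators give autoregressive, Matérn-type and fractal models. These processes are meant to describe signals that are more compressible than Gaussian ones. This paper determines how many bits they require.

Ghourchian, Amini, and Gohari~\cite{GAG} approached this question through the entropy of the noise after discretization in time and amplitude, and left more general processes to future work. Fageot, Fallah, and Horel~\cite{FFH} computed the asymptotics of this entropy for locally symmetric and self-similar Lévy processes and proposed a hierarchy based on the Blumenthal--Getoor index $\beta$. They asked what happens without self-similarity, without symmetry, and when $\beta=0$.

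That entropy measures the performance of one encoder, which relies on having independent increments. To treat general operators, we use instead Shannon's rate--distortion function
\[
R(D)=\inf\{I(s;\hat s):\ \E\norm{s-\hat s}_{L^2}^2\le D\},
\]
which optimizes over all encoders. Suppose that $s$ is periodic and is obtained from $w$ by a filter with gains $(g_k)_{k\in\Z^d}$. If $w$ is Gaussian with variance $\sigma^2$, Kolmogorov's formula~\cite{Kol,Ber} gives $R$ exactly, and implies
\begin{equation}\label{eq:gauss}
\inf_{D\geq 0}\{R(D)+D\}\asymp\sum_k\log(1+\sigma^2g_k^2).
\end{equation}
Rescaling $g$ in this relation recovers the whole curve $R$ up to constants. Our goal is to extend \eqref{eq:gauss} to every Lévy noise.

\subsection{Contributions: Reverse Water-Filling for Sparse Processes}

Let $w$ have Gaussian variance $\sigma^2$ and Lévy measure $\nu$, and let $g$ be low-pass in the sense of Definition~\ref{def:lowpass}. This class contains all radially non-increasing gains, whatever their speed of decay.

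\begin{itemize}[label=\raisebox{0.30ex}{\tiny$\bullet$}]
\item \emph{The rate--distortion function.} Put $\cE(v)=\sum_k\min(g_k^2,1/v)$, and let an effective variance $v$ and a threshold $r$ solve
\[
v=\sigma^2+\int\min(x^2,r^2)\,\nu(\mathrm{d}x),\qquad r^{-2}=\cE(v).
\]
Theorem~\ref{thm:main} shows that
\begin{equation}\label{eq:intro}
\inf_{D\geq0}\{R(D)+D\}\asymp\sum_k\log(1+vg_k^2)+\int\Big[\log\Big(1+\frac{x^2}{r^2}\Big)+\ell_v(x)\Big]\nu(\mathrm{d}x),
\end{equation}
where $\ell_v(x)$ is the explicit cost \eqref{eq:ell} of locating a jump of size $x$. The constants do not depend on the noise. No moment, symmetry, scaling or regularity assumption is made on $\nu$.

\item \emph{The compressibility hierarchy.} Let $K(r)=\sigma^2/r^2+\int\min(1,x^2/r^2)\,\nu(\mathrm{d}x)$. Among noises with a logarithmic moment, $w_1$ is at least as compressible as $w_2$ under all low-pass filters, up to a constant, if and only if $K_1\le CK_2$ for some $C$ (Theorem~\ref{thm:order}).

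\item \emph{The role of the Blumenthal--Getoor index.} For $\mathrm{L}=(-\Delta)^{\gamma/2}$ with $\gamma>d/2$ and every noise with a logarithmic moment,
\[
\limsup_{D\to0}\frac{\log R(D)}{\log(1/D)}=\frac{1}{2(\gamma/d+1/\beta-1)}
\]
(Corollary~\ref{cor:BG}). If the noise is locally stable, symmetric or not, then $R(D)$ is asymptotically equivalent to the rate--distortion function of its stable limit (Proposition~\ref{prop:limit}). Noises with $\beta=0$ are separated by Proposition~\ref{prop:power}.
\end{itemize}

\subsection{Related Work}

\paragraph*{Entropy \& Rate--Distortion.}
The closest result is due to Aurzada and Dereich~\cite{AD}. They determined the order of the distortion--rate function of a general real-valued Lévy process on $[0,1]$, for all $L^p$ norms with $1\le p<\infty$. We take from them the idea of encoding large jumps individually, and for $\mathrm{L}=\mathrm{d}/\mathrm{d}t$ our formula reduces to the function that they found. Their arguments use the independence of increments. This is not available for a general filter, where every jump affects the whole field and the responses to different jumps overlap. Other results on the coding of jump processes are in~\cite{ADSV,LP}, and the related $mm$-entropy of stable processes was recently estimated in~\cite{KL}. For discrete-time sources, see~\cite{WV} on sparse scalar laws and~\cite{GK} on the information dimension. To our knowledge, no analogue of \eqref{eq:gauss} was known for general Lévy-driven fields.

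\paragraph*{Wavelet Approximation.}
The exponent $\gamma/d+1/\beta-1$ appears in the bounds of Fageot, Unser, and Ward~\cite{FUW} on the best $n$-term wavelet approximation of periodic Lévy-driven fields; see also~\cite{AF}. Those bounds concern a fixed dictionary. Corollary~\ref{cor:BG} shows that the same exponent is the limit for all encoders.

\paragraph*{Information \& Estimation.}
Our lower bounds come from observing $s$ in Gaussian noise. They combine the I-MMSE identity of Guo, Shamai, and Verdú~\cite{GSV}, the Donsker--Varadhan inequality, and a van Trees inequality in the style of~\cite{GL}. The last one is obtained by integrating by parts in the locations of the jumps, a device of Carlen and Pardoux~\cite{CP}. Because only the locations are differentiated, $\nu$ needs no regularity. Fixed-point equations resembling ours occur in the replica analysis of sparse estimation with random matrices~\cite{TCVS}.

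\subsection{Outline}

Section~\ref{sec:model} introduces the processes, and Section~\ref{sec:rd} relates their rate--distortion function to a Gaussian channel. Section~\ref{sec:main} contains the main theorem, its proof, and the comparison of noises. Specific filters are treated in Section~\ref{sec:examples}, and Section~\ref{sec:discuss} concludes. Logarithms are natural. We write $a\asymp b$ when $a/b$ is bounded above and below by positive constants.

\section{Lévy-Driven Processes and their Pruitt Function}\label{sec:model}

\subsection{Lévy-Driven Processes}

Let $\T^d=\R^d/\Z^d$ and $e_k(u)=\e^{2\pi\mathrm{i}\langle k,u\rangle}$, and let $\norm{\cdot}$ be the norm of $L^2(\T^d)$. A Lévy white noise $w$ is described by a triplet $(\mu,\sigma^2,\nu)$, where $\nu$ is a measure on $\R\setminus\{0\}$ with $\int\min(1,x^2)\,\nu(\mathrm{d}x)<\infty$. It is the sum of the constant $\mu$, of $\sigma$ times a Gaussian white noise $W$, and of a compensated sum of jumps $x\delta_u$. The pairs $(x,u)$ form a Poisson process $\Pi$ of intensity $\nu(\mathrm{d}x)\rd u$, independent of $W$. We assume that $\sigma$ and $\nu$ are not both zero.

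\begin{definition}
A \emph{filter} is an even family $g=(g_k)_{k\in\Z^d}$ of non-negative numbers with $g_0=0$ and $0<\sum_k g_k^2<\infty$. Put $\phi_u=\sum_k g_ke_k(\cdot-u)$. The \emph{Lévy-driven process} with noise $w$ and filter $g$ is the random element of $L^2(\T^d)$ given by
\[
s=\sigma\int\phi_u\,W(\mathrm{d}u)+\lim_{\delta\to0}\sum_{(x,u)\in\Pi,\ |x|>\delta}x\,\phi_u .
\]
\end{definition}

Since $\int\phi_u\rd u=0$, neither the drift nor a compensator appears. The sum over $|x|\le1$ converges in mean square by the following identity, valid for Hilbert-valued functions $a$ that are integrable and square integrable:
\begin{equation}\label{eq:iso}
\E\Big\lVert\sum_{(x,u)\in\Pi}a(x,u)\Big\rVert^2=\iint\norm{a}^2\rd\nu\rd u+\Big\lVert\iint a\rd\nu\rd u\Big\rVert^2 .
\end{equation}

The zero-mean solution of $\mathrm{L}s=w-\langle w,1\rangle$ corresponds to $g_k=1/|\widehat{\mathrm{L}}(k)|$, because the phase of the symbol acts as an isometry. This is the periodic setting of~\cite{FUW}. For $d=1$ and $g_k=1/(2\pi|k|)$, the process is isometric to the Lévy bridge $L_t-tL_1$ with its average removed. A torus of side $P$ reduces to the unit torus by multiplying $\sigma^2$ and $\nu$ by $P^d$ and rescaling the gains. The constants in Theorem~\ref{thm:main} therefore do not depend on the period.

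\subsection{Low-Pass Filters}

A \emph{level set} of $g$ is a non-empty set of the form $\Lambda=\{k:g_k>\eta\}$ with $\eta>0$. It is finite and symmetric. Its half-widths are $N_i(\Lambda)=\max_{k\in\Lambda}|k_i|$.

\begin{definition}\label{def:lowpass}
Let $\kappa\geq1$. A filter is \emph{$\kappa$-low-pass} if each of its level sets satisfies
\[
\prod_{i=1}^d\big(2N_i(\Lambda)+1\big)\le\kappa\,(|\Lambda|+1).
\]
\end{definition}

Suppose that each set $\Lambda\cup\{0\}$ consists of the lattice points of a convex set invariant under sign changes of the coordinates. It then contains all $k$ with $|k_i|\le N_i/d$ for every $i$, so the filter is $(3d)^d$-low-pass. This covers radially non-increasing gains, including Matérn, fractional, Gaussian and band-limited filters. It also covers anisotropic gains such as $(k_1^2+k_2^4)^{-1/2}$, the gain of the heat operator.

\subsection{The Pruitt Function and the Blumenthal--Getoor Index}

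Following Pruitt~\cite{Pru}, we set
\[
K(r)=\frac{\sigma^2}{r^2}+\int\min\Big(1,\frac{x^2}{r^2}\Big)\nu(\mathrm{d}x),\qquad \Phi(r)=\int_r^\infty K(\rho)\,\frac{\mathrm{d}\rho}{\rho}.
\]
The function $K$ is continuous, non-increasing, and vanishes at infinity, while $r^2K(r)$ is non-decreasing. By Fubini's theorem,
\begin{equation}\label{eq:Phi}
\Phi(r)=\frac{K(r)}2+\int\log_+\frac{|x|}{r}\,\nu(\mathrm{d}x)\asymp\frac{\sigma^2}{r^2}+\int\log\Big(1+\frac{x^2}{r^2}\Big)\nu(\mathrm{d}x).
\end{equation}
Thus $\Phi$ is finite exactly when $\int\log_+|x|\,\nu(\mathrm{d}x)<\infty$, in which case we say that the noise has a \emph{logarithmic moment}. The Blumenthal--Getoor index $\beta$ and the lower index $\underline\beta$ are the upper and lower limits of $\log K(r)/\log(1/r)$ as $r\to0$~\cite{BG,Pru}. Both lie in $[0,2]$.

\section{Rate--Distortion Function of Lévy-Driven Processes}\label{sec:rd}

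\subsection{The Lagrangian Form}

\begin{definition}
The \emph{coding cost} of $s$ is
\[
\cL(g)=\inf_{\hat s}\big\{I(s;\hat s)+\E\norm{s-\hat s}^2\big\},
\]
where $\hat s$ ranges over $L^2(\T^d)$-valued random elements jointly distributed with $s$. For $\theta>0$ we write $\cL_\theta=\cL(g/\sqrt\theta)=\inf_D\{R(D)+D/\theta\}$.
\end{definition}

Bounds on $\cL_\theta$ locate the rate--distortion curve, since directly from the definition
\begin{equation}\label{eq:curve}
a\le\cL_\theta<b\quad\Longrightarrow\quad R(\theta a/2)\geq a/2\quad\text{and}\quad R(\theta b)\le b .
\end{equation}
Applying a bounded operator $A$ to $s$ multiplies the coding cost by at most $\max(1,\norm{A}^2)$. Our estimates on $\cL$ thus extend to any solution operator whose norm is equivalent to that of a low-pass filter, even if it is not translation invariant.

\subsection{Observation in Gaussian Noise}

For a finite symmetric set $\Gamma\subset\Z^d\setminus\{0\}$, let $P_\Gamma$ be the orthogonal projection onto the real trigonometric polynomials with frequencies in $\Gamma$. This space has dimension $|\Gamma|$. Let $Z$ be an independent standard Gaussian vector in it, and put
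\[
Y_\Gamma=P_\Gamma s+Z,\qquad \cI(g)=\sup_\Gamma I(w;Y_\Gamma).
\]
When $g$ has finite support, we take this support for $\Gamma$ and write $Y$. The following facts are standard.

\begin{proposition}\label{prop:basic}
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item $\frac12\sum_k\log(1+\sigma^2g_k^2)\le\cI(g)\le\cL(g)$.
\item $\cI(g)$ does not increase if gains are lowered, if the Gaussian part is removed, or if $\nu$ is restricted to a subset.
\item Suppose that $g$ has finite support and that the noise has finite variance. If $g$ takes a common value $\eta>0$ on a symmetric set $\Lambda$, then, the other gains being fixed,
\[
\eta\,\partial_\eta\cI(g)=\mmse_\Lambda(g):=\E\norm{P_\Lambda(s-\E[s\mid Y])}^2\le|\Lambda|.
\]
In particular, multiplying the gains by factors $a_k=a_{-k}\geq1$ increases $\cI$ by at most $\sum_k\log a_k$.
\end{enumerate}
\end{proposition}

\begin{proof}
An observation with lower gains is obtained from $Y_\Gamma$ by shrinking its coordinates and adding independent noise. If $w=w'+w''$ with independent terms, then $I(w;Y_\Gamma)\geq I(w';Y_\Gamma\mid w'')$. This proves (ii), and keeping only the Gaussian part gives the first inequality in (i). For the second, take $Z$ independent of $(s,\hat s)$ and write
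\[
I(s;Y_\Gamma)\le I(s;\hat s)+I(s;Y_\Gamma\mid\hat s)\le I(s;\hat s)+\tfrac12\E\norm{s-\hat s}^2.
\]
The identity in (iii) is the I-MMSE formula~\cite[Theorem 2]{GSV}, applied conditionally on the coordinates of $Y$ outside $\Lambda$. The bound by $|\Lambda|$ is the error of the estimator $P_\Lambda Y$.
\end{proof}

\section{Reverse Water-Filling for Lévy-Driven Processes}\label{sec:main}

\subsection{The Main Theorem}

For $v>0$, define the \emph{clipped energy} and the \emph{effective bandwidth} of the filter by
\[
\cE(v)=\sum_k\min(g_k^2,1/v),\qquad B(v)=v\,\cE(v)=\sum_k\min(vg_k^2,1).
\]
Both are continuous. The first is non-increasing and vanishes at infinity. The second is non-decreasing, vanishes at $0$, and bounds the number of $k$ with $g_k^2>1/v$. The \emph{location cost} of a jump of size $x$ is
\begin{equation}\label{eq:ell}
\ell_v(x)=\inf_{v'\geq v}\Big\{\log\frac{B(v')}{B(v)}+x^2\cE(v')\Big\}.
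\end{equation}
It balances the bits spent on locating the jump more finely against the energy that remains unresolved. It is non-decreasing in $|x|$ and satisfies $\ell_v(x)\le x^2\cE(v)$ and $\ell_v(2x)\le4\ell_v(x)$. Finally, let
\begin{equation}\label{eq:F}
F(v)=\sum_k\log(1+vg_k^2)+\sigma^2\cE(v)+\int\Big[\log\big(1+x^2\cE(v)\big)+\ell_v(x)\Big]\nu(\mathrm{d}x).
\end{equation}
We call $v$ \emph{balanced} if
\begin{equation}\label{eq:balance}
B(v)=K\big(\cE(v)^{-1/2}\big).
\end{equation}
Such a $v$ exists by the intermediate value theorem. With $r=\cE(v)^{-1/2}$, condition \eqref{eq:balance} reads $v=\sigma^2+\int\min(x^2,r^2)\,\nu(\mathrm{d}x)$. It says that the number of frequencies above the water level equals the effective number of jumps.

\begin{theorem}\label{thm:main}
There is a constant $C=C(d,\kappa)$ such that, for every Lévy white noise, every $\kappa$-low-pass filter $g$, and every balanced $v_*$,
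\begin{equation}\label{eq:main}
C^{-1}F(v_*)\le\cI(g)\le\cL(g)\le C\inf_{v>0}F(v).
\end{equation}
The last inequality still holds if $\hat s$ is required to be discrete and $I(s;\hat s)$ is replaced by its entropy.
\end{theorem}

All four quantities in \eqref{eq:main} are therefore comparable, and are finite or infinite together. At $v_*$ we have $\sigma^2\cE(v_*)\le B(v_*)$, so the second term of \eqref{eq:F} is dominated by the first, and we obtain \eqref{eq:intro}. When $\nu=0$, we have $v_*=\sigma^2$ and recover \eqref{eq:gauss}. Let $F_\theta$ be the value of $\inf_vF(v)$ for the filter $g/\sqrt\theta$. If it is finite, then \eqref{eq:curve} gives, after enlarging $C$,
\[
R(C\theta F_\theta)\le CF_\theta\qquad\text{and}\qquad R(\theta F_\theta/C)\geq F_\theta/C\qquad\text{for all }\theta>0.
\]

\begin{remark}[A geometric hypothesis is necessary]
The function $F$ depends only on the collection of the gains, and not on the frequencies that carry them. In the Gaussian case this is also true of $\cL$, but in general it is not. Take $d=1$, $\sigma=0$, $\nu=\delta_1$, and let $g$ be the indicator of $2J$ frequencies. Choosing $v=1/(2J)$ gives $\inf F=O(\log J)$. Now let the frequencies be $\pm3^j$ for $1\le j\le J$. From $\e^{2\alpha c}\le\cosh2\alpha+c\sinh2\alpha$ for $|c|\le1$ and lacunarity, we get $\int\e^{\alpha\phi_0}\le\e^{2J\alpha^2}$. With probability $1/\e$ there is exactly one jump, at a uniform location $u$. The Donsker--Varadhan inequality with test function $\alpha\langle Y,\phi_u\rangle$ gives $I(u;\phi_u+Z)\geq2J\alpha-3J\alpha^2$. Taking $\alpha=1/3$, we find $\cL(g)\geq J/(3\e)$.
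\end{remark}

In the rest of this section, $c$ and $C$ denote positive constants that depend only on $d$ and $\kappa$.

\subsection{The Upper Bound}

The encoder works in two stages. It first describes the large jumps to the accuracy required by a clipped version of the filter. It then refines the frequencies that were clipped.

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
Fix $v$ with $F(v)<\infty$, and write $n=B(v)$, $\cE=\cE(v)$ and $r=\cE^{-1/2}$. Since $\log(1+y)\geq\frac12\min(1,y)$, both $n$ and $K(r)$ are at most $2F(v)$. Let $\tilde g=\min(g,v^{-1/2})$, with associated $\tilde\phi_u$ and $\tilde s$. Then $\norm{\tilde\phi_u}=1/r$.

\smallskip\noindent\emph{Stage 1: the large jumps.} For $j\in\Z\setminus\{0\}$, let $A_j$ be the set of $x$ with the sign of $j$ and $|j|r<|x|\le(|j|+1)r$. Choose $v_j\geq v$ such that
\begin{equation}\label{eq:vj}
\log\frac{B(v_j)}{n}+j^2r^2\cE(v_j)\le\ell_v(jr)+1,
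\end{equation}
and put $\Lambda_j=\{k:g_k^2>1/v_j\}$.

If $\Lambda_j$ is empty, we discard the jumps with size in $A_j$. In that case $\cE(v_j)=\cE$, so each of them causes an error of squared norm $x^2\cE\le4(1+\ell_v(x))$.

Otherwise, we cut the torus into congruent boxes with sides $1/\big(|j|(2N_i(\Lambda_j)+1)\big)$. Their number $M_j$ is at most $2\kappa|j|^dB(v_j)$. A jump $(x,u)$ with $x\in A_j$ is replaced by $(jr,\bar u)$, where $\bar u$ is the center of the box containing $u$. For $k\in\Lambda_j$ we have $|e_k(u)-e_k(\bar u)|\le\pi d/(2|j|)$, and so
\[
\norm{\tilde\phi_u-\tilde\phi_{\bar u}}^2\le\frac{\pi^2d^2}{4j^2}\,\cE+4\cE(v_j).
\]
Together with $|x-jr|\le r$ and \eqref{eq:vj}, this gives $\norm{x\tilde\phi_u-jr\tilde\phi_{\bar u}}^2\le C(1+\ell_v(x))$.

Let $s'$ be the sum of the terms $jr\tilde\phi_{\bar u}$, plus the deterministic mean of the total error on the jumps with $|x|>r$. The Gaussian part and the jumps with $|x|\le r$ are ignored, which costs at most $K(r)$ in mean square. By \eqref{eq:iso},
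\begin{equation}\label{eq:D0}
\E\norm{\tilde s-s'}^2\le K(r)+C\int_{|x|>r}(1+\ell_v)\rd\nu\le CF(v).
\end{equation}

The field $s'$ is a function of the number of jumps in each pair formed by a retained class $j$ and a box. Comparison with a geometric law shows that a non-negative integer variable of mean $a$ has entropy at most $b+a\log(1+1/b)$, for every $b>0$. We take $b=n/(j^2M_j)$ and sum over the boxes and the retained classes. Using \eqref{eq:vj}, the entropy of the counts is at most
\[
\sum_j\Big[\frac n{j^2}+\nu(A_j)\log\Big(1+\frac{j^2M_j}{n}\Big)\Big]\le Cn+C\sum_j\nu(A_j)\big(1+\log|j|+\ell_v(jr)\big)\le CF(v).
\]

\smallskip\noindent\emph{Stage 2: the clipped frequencies.} Use coordinates in the orthonormal basis of sines and cosines, indexed by $k\neq0$. If $vg_k^2\le1$, then $s_k=\tilde s_k$ and we set $\hat s_k=s'_k$. There are at most $n$ other indices. For them, $s_k=a_k\tilde s_k$ with $a_k=g_k\sqrt v>1$. We transmit $q_k=\lfloor a_k(\tilde s_k-s'_k)\rfloor$ and set $\hat s_k=a_ks'_k+q_k$, so that $|s_k-\hat s_k|\le1$. An integer variable $q$ has entropy at most $\frac12\log\big(2\pi\e(\E q^2+1/12)\big)$. Hence $q_k$ has entropy at most $\log a_k+C+\E(\tilde s_k-s'_k)^2$. By \eqref{eq:D0}, the entropy of $\hat s$ and the distortion $\E\norm{s-\hat s}^2$ are both at most $CF(v)$.
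\end{proof}

\subsection{The Lower Bound}

We need two lemmas, proved in Appendix~\ref{app:lemmas}. In both, $\sigma=0$ and $\nu$ is finite and supported in some interval $[-X,X]$. The first lemma bounds the information that a matched filter extracts about the jumps.

\begin{lemma}\label{lem:detect}
Let $v'>0$, let $\Gamma$ be a finite symmetric subset of the support of $g$, and put
\[
H=\sum_{k\in\Gamma}\min(g_k^2,1/v'),\qquad U=\int x^2\,\nu(\mathrm{d}x).
\]
Let $\Pi_A$ consist of the jumps whose size lies in a Borel set $A$. For every bounded measurable $\alpha:A\to\R$,
\[
I(\Pi_A;Y_\Gamma)\geq H\int_A\Big[\alpha(x)x-\frac{\alpha(x)^2}{2}\Big(1+\frac U{v'}\,\e^{|\alpha(x)|XH}\Big)\Big]\nu(\mathrm{d}x).
\]
\end{lemma}

The second lemma says that a band of frequencies cannot be denoised much, as long as there are enough jumps to excite it.

\begin{lemma}\label{lem:mmse}
Let $\Lambda$ be a level set of a $\kappa$-low-pass filter, and let $N=N_i(\Lambda)$ be its largest half-width. Let $h$ be a finitely supported filter that equals $\eta$ on $\Lambda$ and satisfies
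\begin{equation}\label{eq:tail}
\sum_kh_k^2k_i^2\le4\kappa^2\eta^2N^2|\Lambda|.
\end{equation}
Then $\mmse_\Lambda(h)\geq c\min\big\{|\Lambda|,\,K\big(\eta^{-1}|\Lambda|^{-1/2}\big)\big\}$.
\end{lemma}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
Let $v=v_*$, $n=B(v)$, $\cE=\cE(v)$, $r=\cE^{-1/2}$, $\ell=\ell_v$ and $\cI=\cI(g)$. By \eqref{eq:balance},
\begin{equation}\label{eq:n}
n=\sigma^2\cE+\int_{|x|\le r}x^2\cE\,\nu(\mathrm{d}x)+\nu(|x|>r).
\end{equation}
Using $\log(1+y)\le\min(1,y)+\log_+y$ and $\ell(x)\le x^2\cE$, we get
\[
F(v)\le3n+\int_{|x|>r}\ell\rd\nu+\int_{|x|>r}\log(1+x^2\cE)\,\nu(\mathrm{d}x)+\sum_k\log_+(vg_k^2).
\]
We bound each term by $C\cI$. By Proposition~\ref{prop:basic}(ii), we may delete parts of the noise and lower gains at will.

\smallskip\noindent\emph{Step 1: the first two terms.} Since $\sigma^2\le v$, Proposition~\ref{prop:basic}(i) gives
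\[
\cI\geq\tfrac14\sum_k\min(1,\sigma^2g_k^2)\geq\tfrac14\sigma^2\cE.
\]

Next, keep only the jumps with $\delta<|x|\le r$, so that $X=r$ and $U\le v$. Apply Lemma~\ref{lem:detect} with $v'=v$, $\alpha(x)=x/2$, and $\Gamma$ so large that $H\geq\cE/2$. Then $|\alpha|XH\le1/2$, and the bracket is at least $x^2\big(\frac12-\frac{1+\sqrt\e}{8}\big)\geq x^2/6$. Letting $\delta\to0$ gives $\cI\geq\frac1{12}\int_{|x|\le r}x^2\cE\,\nu(\mathrm{d}x)$.

Finally, keep only the jumps in the classes $A_j=\{\xi_j<|x|\le2\xi_j\}$, where $\xi_j=2^jr$ and $0\le j\le J$. By the chain rule,
\[
\cI\geq\sum_{j=0}^JI\big(\Pi_{A_j};Y_\Gamma\mid\Pi_{A_{j+1}},\dots,\Pi_{A_J}\big).
\]
The $j$th term equals the unconditional information in the model where the larger classes are deleted. Write $\xi=\xi_j$. In that model $X=2\xi$, and $U\le4\xi^2n$ by \eqref{eq:n}. For $a>0$ and $v'\geq v$, apply Lemma~\ref{lem:detect} with $\alpha(x)=a\sgn(x)/(\xi H)$ and $H\geq\cE(v')/2$. The $j$th term is then at least $\nu(A_j)$ times
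\begin{equation}\label{eq:gain}
a-\frac{a^2}{\xi^2\cE(v')}-4a^2\e^{2a}\frac{n}{B(v')}.
\end{equation}
Let $p=\ell(\xi)$. If $p\le1$, take $v'=v$ and $a=1/16$. Since $\xi^2\cE\geq1$, the quantity \eqref{eq:gain} is at least $1/32$.

If $p>1$, there is $v'\geq v$ with $B(v')=n\e^{p/2}$. Otherwise $B<n\e^{p/2}$ everywhere, and letting $v'\to\infty$ in \eqref{eq:ell} would give $p\le p/2$. For this $v'$, definition \eqref{eq:ell} forces $\xi^2\cE(v')\geq p/2$. With $a=p/16$, the quantity \eqref{eq:gain} is at least
\[
\frac p{16}-\frac p{128}-\frac{p^2}{64}\,\e^{-3p/8}\geq\frac p{32}.
\]
One sufficiently large $\Gamma$ serves all $j\le J$. Since $\ell\le4\ell(\xi_j)$ on $A_j$, letting $J\to\infty$ yields $\cI\geq\frac1{128}\int_{|x|>r}\max(1,\ell)\rd\nu$. In view of \eqref{eq:n}, we have proved
\begin{equation}\label{eq:step1}
n+\int_{|x|>r}\ell\rd\nu\le C\cI .
\end{equation}

\smallskip\noindent\emph{Step 2: the third term.} Let $\eta_1$ be the $\lceil n/2\rceil$-th largest gain, counted with multiplicity. It is positive, because $n$ is at most the size of the support of $g$. The level set $\Lambda=\{k:g_k\geq\eta_1\}$ has at least $n/2$ elements, and fewer than $n/2$ gains exceed $\eta_1$. Put $\cE_1=\eta_1^2|\Lambda|$.

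Keep only the jumps with $r<|x|\le X$. The Pruitt function of this noise is bounded by $n\le2|\Lambda|$. For $\eta\le\eta_1$, the filter $\eta\mathbf 1_\Lambda$ lies below $g$ and satisfies \eqref{eq:tail}. Proposition~\ref{prop:basic}(iii) and Lemma~\ref{lem:mmse} give
\[
\cI\geq c\int_0^{\eta_1}\!\!\int_{r<|x|\le X}\min(1,\eta^2|\Lambda|x^2)\,\nu(\mathrm{d}x)\frac{\mathrm{d}\eta}\eta\geq\frac c2\int_{r<|x|\le X}\log(1+x^2\cE_1)\,\nu(\mathrm{d}x),
\]
and we let $X\to\infty$.

It remains to compare $\cE_1$ with $\cE$. The gains above $\eta_1$ contribute less than $n/(2v)=\cE/2$ to $\cE$. Hence, for every $v'\geq v$,
\[
\cE\le2\sum_{g_k\le\eta_1}g_k^2\le2\eta_1^2B(v')+2\cE(v')\le4\cE_1\frac{B(v')}n+2\cE(v').
\]
It follows that $1+x^2\cE\le4(1+x^2\cE_1)\frac{B(v')}n\big(1+x^2\cE(v')\big)$. Taking logarithms and the infimum over $v'$,
\[
\log(1+x^2\cE)\le\log4+\log(1+x^2\cE_1)+\ell(x).
\]
With \eqref{eq:step1}, this bounds the third term by $C\cI$.

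\smallskip\noindent\emph{Step 3: the fourth term.} If $\sigma^2\geq v/2$, Proposition~\ref{prop:basic}(i) suffices. Otherwise the jumps contribute more than $n/2$ to $K(r)=n$. We delete the Gaussian part and restrict $\nu$ to a compact subset of $\R\setminus\{0\}$, in such a way that the new Pruitt function satisfies $K'(r)\geq n/2$. In the rest of this step, $\cI(\cdot)$ refers to this noise.

Let $\eta_1>\dots>\eta_J$ now denote the distinct gains above $\eta_{J+1}:=v^{-1/2}$; if there are none, the fourth term is zero. The level sets $\Lambda_j=\{k:g_k\geq\eta_j\}$ have sizes $n_1<\dots<n_J\le n$. Put $\Lambda_0=\emptyset$ and $n_0=0$.

To satisfy \eqref{eq:tail}, we steepen the filter. Let $a_j=(n_J/n_j)^2$, and define $g'=a_j\eta_j$ on $\Lambda_j\setminus\Lambda_{j-1}$ and $g'=0$ outside $\Lambda_J$. By Proposition~\ref{prop:basic}(iii), this adds little information:
\begin{equation}\label{eq:steep}
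\cI(g')\le\cI+\sum_j(n_j-n_{j-1})\log a_j\le\cI+2\int_0^{n_J}\log\frac{n_J}t\rd t\le\cI+2n.
\end{equation}

The intervals $(a_j\eta_{j+1},a_j\eta_j)$ are disjoint. Fix $\eta$ in the $j$th one and let $h=\min(g',\eta)$. Then $h=\eta$ on $\Lambda_j$, while $h=g'\le\eta(n_j/n_l)^2$ on $\Lambda_l\setminus\Lambda_{l-1}$ for $l>j$. Let $N=N_i(\Lambda_j)\geq1$ be the largest half-width of $\Lambda_j$. Comparing the bounding boxes of $\Lambda_j\subset\Lambda_l$ gives
\[
\frac{2N_i(\Lambda_l)+1}{2N+1}\le\kappa\,\frac{n_l+1}{n_j+1},\qquad\text{so that}\qquad N_i(\Lambda_l)\le\frac32\kappa N\frac{n_l}{n_j}.
\]
Therefore
\[
\sum_kh_k^2k_i^2\le\eta^2N^2\Big(n_j+\frac94\kappa^2n_j^2\sum_{l>j}\frac{n_l-n_{l-1}}{n_l^2}\Big)\le4\kappa^2\eta^2N^2n_j,
\]
which is \eqref{eq:tail}. Moreover, $\eta^{-2}\le v=nr^2$. Since $K'$ is non-increasing and $\rho^2K'(\rho)$ is non-decreasing,
\[
K'\big(\eta^{-1}n_j^{-1/2}\big)\geq K'\big(r\sqrt{n/n_j}\big)\geq\frac{n_j}nK'(r)\geq\frac{n_j}2 .
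\]
Lemma~\ref{lem:mmse} gives $\mmse_{\Lambda_j}(h)\geq cn_j$. The function $\eta\mapsto\cI(\min(g',\eta))$ is non-decreasing. Integrating Proposition~\ref{prop:basic}(iii) over the $J$ intervals, we obtain
\[
\cI(g')\geq c\sum_{j=1}^Jn_j\log\frac{\eta_j}{\eta_{j+1}}=\frac c2\sum_k\log_+(vg_k^2).
\]
Together with \eqref{eq:steep} and \eqref{eq:step1}, this bounds the fourth term and completes the proof.
\end{proof}

\subsection{Comparison of Lévy Noises}

Theorem~\ref{thm:main} lets us compare two noises under all low-pass filters at once. Call a filter \emph{ideal} if it is constant on a centered cube minus the origin and vanishes elsewhere. Ideal filters are $1$-low-pass.

\begin{theorem}\label{thm:order}
Let $w_1,w_2$ be Lévy white noises with Pruitt functions $K_1,K_2$ and coding costs $\cL^{(1)},\cL^{(2)}$, and let $A\geq1$.
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item If $K_1\le AK_2$ on $(0,\infty)$, then $\cL^{(1)}(g)\le CA\,\cL^{(2)}(g)$ for every $\kappa$-low-pass filter $g$.
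\item If $w_2$ has a logarithmic moment and $\cL^{(1)}(g)\le A\,\cL^{(2)}(g)$ for every ideal filter $g$, then $K_1\le CAK_2$ on $(0,\infty)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Fix $v$, and let $q(y)=\log(1+y\cE(v))+\ell_v(\sqrt y)$ for $y\geq0$. This function is concave and non-decreasing, with $q(0)=0$, $q(y)=o(y)$ at infinity, and $\cE(v)\le q'(0)\le2\cE(v)$. Hence $q(y)=\int\min(y,a)\,\varrho(\mathrm{d}a)$ for the positive measure $\varrho=-\mathrm{d}q'$, whose total mass is $q'(0)$. The part of $F(v)$ that depends on the noise is thus within a factor $2$ of $\int aK(\sqrt a)\,\varrho(\mathrm{d}a)$. Since $\varrho$ depends only on $g$ and $v$, the claim follows from Theorem~\ref{thm:main}.

(ii) Fix $r>0$. Take an ideal filter with $M$ frequencies and total energy $\sum_kg_k^2=\lambda/r^2$, where $\lambda=\log M$, and let $M\to\infty$.

For $w_2$, choose $v=r^2/\lambda$. Then $B(v)=1$ and $\ell_v(x)\le\min(\lambda x^2/r^2,\lambda)$. By dominated convergence,
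\[
F(v)\le1+\lambda K_2(r)+\int\log(1+\lambda x^2/r^2)\,\nu_2(\mathrm{d}x)=\lambda\big(K_2(r)+o(1)\big).
\]

For $w_1$, a balanced $v_*$ satisfies $B(v_*)\le K_1(r/\sqrt\lambda)\le\lambda K_1(r)$, which is less than $\sqrt M$ for large $M$. For each $v'\geq v_*$, either $\cE(v')=\lambda/r^2$ or $B(v')=M$. Hence $\cE(v_*)=\lambda/r^2$ and $\ell_{v_*}(x)\geq\min(\lambda x^2/r^2,\lambda/2)$. This gives $F(v_*)\geq\lambda K_1(r)/2$. We conclude by applying Theorem~\ref{thm:main} to both noises and dividing by $\lambda$.
\end{proof}

\section{Examples and Applications}\label{sec:examples}

For most filters the location cost can be omitted. Suppose that $B(\tau v)\le A\tau^{1-\delta}B(v)$ for all $\tau\geq1$, with $0<\delta<1$. Taking $v'=v\max(1,x^2\cE(v))^{1/\delta}$ in \eqref{eq:ell} shows that $\ell_v(x)$ is at most a constant times $\log(1+x^2\cE(v))$. By \eqref{eq:Phi},
\begin{equation}\label{eq:simple}
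F(v)\asymp\sum_k\log(1+vg_k^2)+\Phi\big(\cE(v)^{-1/2}\big),
\end{equation}
with constants depending on $A$ and $\delta$. The lower bound in \eqref{eq:simple} needs no assumption.

\subsection{Fractional Laplacians}

In this subsection, $g_k=|k|^{-\gamma}$ for $k\ne0$, and $p=2\gamma/d>1$.

\begin{proposition}\label{prop:power}
With constants depending only on $d$ and $\gamma$,
\begin{equation}\label{eq:power}
1+\cL_\theta\asymp\inf_{n\geq1}\Big\{n+\Phi\big(\sqrt{\theta n^{p-1}}\big)\Big\}.
\end{equation}
In particular, $R$ is finite if and only if the noise has a logarithmic moment. In that case, put $D_r=r^2\Phi(r)^{2-p}$. There is $C=C(d,\gamma)$ such that, whenever $\Phi(r)\geq C$,
\begin{equation}\label{eq:param}
R(CD_r)\le C\Phi(r)\qquad\text{and}\qquad R(D_r/C)\geq\Phi(r)/C.
\end{equation}
\end{proposition}

\begin{proof}
Consider the filter $g/\sqrt\theta$. When $n=B(v)\geq1$, both $n$ and $\sum_k\log(1+vg_k^2/\theta)$ are of order $(v/\theta)^{1/p}$. Hence $\cE(v)\asymp1/(\theta n^{p-1})$, and \eqref{eq:simple} holds with $\delta=1-1/p$. Since $\Phi(r/A)\le A^2\Phi(r)$ for $A\geq1$, we get $F(v)\asymp n+\Phi(\sqrt{\theta n^{p-1}})$. Every $n\geq1$ is attained. When $B(v)<1$, we have $\cE(v)\geq c/\theta$ and so $F(v)\geq c\Phi(\sqrt\theta)$. Theorem~\ref{thm:main} now gives \eqref{eq:power}. If $\Phi(r)\geq1$ and $\theta=r^2\Phi(r)^{1-p}$, the infimum lies between $\Phi(r)$ and $2\Phi(r)$. Thus \eqref{eq:param} follows from \eqref{eq:curve}.
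\end{proof}

For $d=\gamma=1$ we have $D_r=r^2$, and $\Phi$ is comparable to the function of Aurzada and Dereich~\cite{AD}.

\begin{corollary}\label{cor:BG}
If the noise has a logarithmic moment, the upper and lower limits of $\log R(D)/\log(1/D)$ as $D\to0$ are respectively
\[
\frac{\beta}{2+(p-2)\beta}\qquad\text{and}\qquad\frac{\underline\beta}{2+(p-2)\underline\beta}.
\]
\end{corollary}

\begin{proof}
For $r\le1$, we have $K(r)/2\le\Phi(r)\le\Phi(1)+K(r)\log(1/r)$. Hence $b(r)=\log\Phi(r)/\log(1/r)$ has upper limit $\beta$ and lower limit $\underline\beta$. Also $\log(1/D_r)=(2+(p-2)b(r))\log(1/r)$, and $2+(p-2)b$ is bounded away from zero for $b\in[0,2]$. So $D_r$ tends continuously to $0$ as $r\to0$. The result follows from \eqref{eq:param}, because $b/(2+(p-2)b)$ is increasing in $b$.
\end{proof}

Under local stability, the order of magnitude can be upgraded to an equivalent. The next statement, proved in Appendix~\ref{app:examples}, is the rate--distortion analogue of the local limit theorem of~\cite{FFH}. It allows any dimension and asymmetric limits.

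\begin{proposition}\label{prop:limit}
Assume that the noise has a logarithmic moment, and that one of the following holds.
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item $\sigma>0$. Let $w_*$ be the Gaussian part of $w$, and let $\beta=2$.
\item $\sigma=0$, and as $r\to0$ we have $r^\beta\nu((r,\infty))\to c_+$ and $r^\beta\nu((-\infty,-r))\to c_-$, with $0<\beta<2$ and $c_++c_->0$. Let $w_*$ be a stable noise whose Lévy measure has tails $c_\pm r^{-\beta}$.
\end{enumerate}
Let $R_*$ be the rate--distortion function of the process driven by $w_*$. Then $R(D)/R_*(D)\to1$ as $D\to0$, and $R_*(D)\asymp D^{-\beta/(2+(p-2)\beta)}$.
\end{proposition}

Proposition~\ref{prop:power} also separates the noises with $\beta=0$. If $K(r)\asymp\log^a(1/r)$ as $r\to0$ with $a\geq0$, and the noise has a logarithmic moment, then $R(D)\asymp\log^{1+a}(1/D)$. Compound Poisson noises have $a=0$, and gamma and Laplace noises have $a=1$.

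\subsection{Analytic and Rough Filters}

Strong smoothing removes most of the advantage of sparse noises. The next result is also proved in Appendix~\ref{app:examples}.

\begin{proposition}\label{prop:analytic}
Let $g_k=\e^{-|k|^q}$ for $k\neq0$, with $q>0$, and let the noise have a logarithmic moment. If $K(r)\geq c\log^{d/q}(1/r)$ for some $c>0$ and all small $r$, then $R(D)\asymp\log^{1+d/q}(1/D)$ as $D\to0$. If instead $K(r)\asymp\log^a(1/r)$ with $0\le a<d/q$, then $R(D)\asymp\log^{1+a}(1/D)$.
\end{proposition}

For instance, under a Gaussian blur in dimension one or two, gamma noise requires the same order of rate as Gaussian noise. For rough filters, on the other hand, the location cost can dominate.

\begin{example}
Let $g_k^2=|k|^{-d}\log^{-1-a}(\e|k|)$ with $a>0$, and let $\sigma=0$ and $\nu=\delta_1$. For the filter $g/\sqrt\theta$ and $t=v/\theta$ bounded away from zero, $B(v)\asymp t\log^{-a}(2+t)$. When $\theta$ is small, the value of $v$ with $B(v)=1$ is balanced, and
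\[
\ell_v(1)\asymp\inf_{y\geq1}\{y+y^{-a}/\theta\}\asymp\theta^{-1/(1+a)}.
\]
The other terms of $F(v)$ are $O(\log(1/\theta))$. Hence $R(D)\asymp D^{-1/a}$, although there is only one jump on average.
\end{example}

\section{Discussion and Conclusion}\label{sec:discuss}

\subsection{The Rate--Distortion Hierarchy of Lévy Noises}

By Theorem~\ref{thm:order}, the compressibility of a Lévy noise under low-pass filtering is determined, up to constants, by its Pruitt function. The Blumenthal--Getoor index is the growth exponent of this function. The hierarchy proposed in~\cite{FFH} therefore holds in the rate--distortion sense for all noises with a logarithmic moment, as a statement about exponents, and $K$ refines it within each value of $\beta$. How much of the hierarchy is visible in a given signal depends on the filter, as Table~\ref{tab} shows.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.35}
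\begin{tabular}{lccc}
\hline
Noise & $K(r)$ & $g_k=|k|^{-\gamma}$ & $g_k=\e^{-|k|^q}$\\
\hline
With Gaussian part & $r^{-2}$ & $D^{-1/(2\gamma/d-1)}$ & $\log^{1+d/q}(1/D)$\\
Locally $\beta$-stable & $r^{-\beta}$ & $D^{-1/(2\gamma/d+2/\beta-2)}$ & $\log^{1+d/q}(1/D)$\\
Gamma, Laplace & $\log(1/r)$ & $\log^2(1/D)$ & $\log^{1+\min(1,d/q)}(1/D)$\\
Compound Poisson & $1$ & $\log(1/D)$ & $\log(1/D)$\\
\hline
\end{tabular}
\caption{Orders of $K(r)$ as $r\to0$ and of $R(D)$ as $D\to0$, for noises with a logarithmic moment.}
\label{tab}
\end{table}

\subsection{Future Directions}

\noindent\emph{General filters.} The remark after Theorem~\ref{thm:main} shows that a formula valid for all filters must involve the geometry of the spectrum. The first natural case outside our class is the Lévy sheet, whose level sets are hyperbolic crosses.

\medskip\noindent\emph{Sharp constants.} Unlike Kolmogorov's formula, ours is not exact. Proposition~\ref{prop:limit} reduces the leading term for locally stable noises to the stable case, where we have determined only its order when $\beta<2$.

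\medskip\noindent\emph{Other distortions.} We have considered only the mean square error. Both of our bounds use the Hilbert structure, and it would be interesting to extend them to $L^p$ norms, as was done in~\cite{AD} for Lévy processes.

\begin{thebibliography}{99}
\small
\bibitem{AD} F.~Aurzada and S.~Dereich. The coding complexity of Lévy processes. \emph{Foundations of Computational Mathematics}, 9, 2009. arXiv:0707.3040.
\bibitem{ADSV} F.~Aurzada, S.~Dereich, M.~Scheutzow, and C.~Vormoor. High resolution quantization and entropy coding of jump processes. \emph{Journal of Complexity}, 25, 2009. arXiv:0712.0964.
\bibitem{AF} S.~Aziznejad and J.~Fageot. Wavelet analysis of the Besov regularity of Lévy white noise. \emph{Electronic Journal of Probability}, 25, 2020.
\bibitem{Ber} T.~Berger. \emph{Rate Distortion Theory}. Prentice-Hall, 1971.
\bibitem{BG} R.M. Blumenthal and R.K. Getoor. Sample functions of stochastic processes with stationary independent increments. \emph{Journal of Mathematics and Mechanics}, 10, 1961.
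\bibitem{CP} E.A. Carlen and É.~Pardoux. Differential calculus and integration by parts on Poisson space. In \emph{Stochastics, Algebra and Analysis in Classical and Quantum Dynamics}. Kluwer, 1990.
\bibitem{FFH} J.~Fageot, A.~Fallah, and T.~Horel. Entropic compressibility of Lévy processes. arXiv:2009.10753, 2020.
\bibitem{FUW} J.~Fageot, M.~Unser, and J.P. Ward. The $n$-term approximation of periodic generalized Lévy processes. \emph{Journal of Theoretical Probability}, 33, 2020.
\bibitem{GK} B.C. Geiger and T.~Koch. On the information dimension of stochastic processes. \emph{IEEE Transactions on Information Theory}, 65, 2019.
\bibitem{GAG} H.~Ghourchian, A.~Amini, and A.~Gohari. How compressible are innovation processes? \emph{IEEE Transactions on Information Theory}, 64, 2018.
\bibitem{GL} R.D. Gill and B.Y. Levit. Applications of the van Trees inequality: a Bayesian Cramér--Rao bound. \emph{Bernoulli}, 1, 1995.
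\bibitem{GSV} D.~Guo, S.~Shamai, and S.~Verdú. Mutual information and minimum mean-square error in Gaussian channels. \emph{IEEE Transactions on Information Theory}, 51, 2005.
\bibitem{KL} V.~Khamzin and M.~Lifshits. Estimates of $mm$-entropy of a stable Lévy process. arXiv:2605.28204, 2026.
\bibitem{Kol} A.N. Kolmogorov. On the Shannon theory of information transmission in the case of continuous signals. \emph{IRE Transactions on Information Theory}, 2, 1956.
\bibitem{LaP} G.~Last and M.~Penrose. \emph{Lectures on the Poisson Process}. Cambridge University Press, 2017.
\bibitem{LP} H.~Luschgy and G.~Pagès. Functional quantization rate and mean regularity of processes with an application to Lévy processes. \emph{Annals of Applied Probability}, 18, 2008.
\bibitem{Pru} W.E. Pruitt. The growth of random walks and Lévy processes. \emph{Annals of Probability}, 9, 1981.
\bibitem{TCVS} A.M. Tulino, G.~Caire, S.~Verdú, and S.~Shamai. Support recovery with sparsely sampled free random matrices. \emph{IEEE Transactions on Information Theory}, 59, 2013.
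\bibitem{UT} M.~Unser and P.D. Tafti. \emph{An Introduction to Sparse Stochastic Processes}. Cambridge University Press, 2014.
\bibitem{WV} C.~Weidmann and M.~Vetterli. Rate distortion behavior of sparse sources. \emph{IEEE Transactions on Information Theory}, 58, 2012.
\end{thebibliography}

\appendix

\section{Deferred Proofs from Section~\ref{sec:main}}\label{app:lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:detect}]
Let $h_k=\min(g_k^2,1/v')$ for $k\in\Gamma$, and put
\[
\psi_u=\sum_{k\in\Gamma}\frac{h_k}{g_k}\,e_k(\cdot-u),\qquad\rho=\sum_{k\in\Gamma}h_ke_k .
\]
Then $\norm{\psi_u}^2\le H$ and $\langle\phi_{u'},\psi_u\rangle=\rho(u'-u)$. Moreover, $\rho(0)=H$, $|\rho|\le H$, $\int\rho=0$ and $\int\rho^2\le H/v'$. By the exponential formula for Poisson sums and the bound $\e^t-1-t\le\frac12t^2\e^{|t|}$,
\begin{align*}
G(\alpha):=\log\E\,\e^{\alpha\langle Y_\Gamma,\psi_u\rangle}
&=\frac{\alpha^2}2\norm{\psi_u}^2+\iint\big(\e^{\alpha x\rho(u')}-1-\alpha x\rho(u')\big)\rd u'\,\nu(\mathrm{d}x)\\
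&\le\frac{\alpha^2H}2\Big(1+\frac U{v'}\,\e^{|\alpha|XH}\Big).
\end{align*}
Define $f(x,u,y)=\alpha(x)\langle y,\psi_u\rangle-G(\alpha(x))$ and
\[
T=\sum_{(x,u)\in\Pi_A}f(x,u,Y_\Gamma)-\int_A\!\int\big(\e^{f(x,u,Y_\Gamma)}-1\big)\rd u\,\nu(\mathrm{d}x).
\]
If $\Pi_A$ and $Y_\Gamma$ were independent, the exponential formula would give $\E\,\e^T=1$. The Donsker--Varadhan inequality therefore yields $I(\Pi_A;Y_\Gamma)\geq\E T$, where the expectation is under the true joint law. The integral in $T$ has mean zero, by the definition of $G$. By the Mecke equation~\cite[Theorem 4.1]{LaP} and since $Y_\Gamma$ is centered,
\[
\E T=\int_A\!\int\E f(x,u,Y_\Gamma+xP_\Gamma\phi_u)\rd u\,\nu(\mathrm{d}x)=\int_A\big[\alpha(x)xH-G(\alpha(x))\big]\nu(\mathrm{d}x).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:mmse}]
Put $S=\sum_{k\in\Lambda}k_i^2$. We first check that
\begin{equation}\label{eq:S}
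S\geq cN^2|\Lambda|.
\end{equation}
If $N<16\kappa$, then $|\Lambda|\le(33\kappa)^d$ and $S\geq N^2$. Otherwise, a fraction at most $3/(32\kappa)$ of the bounding box of $\Lambda$ satisfies $|k_i|<N/(16\kappa)$. The box has at most $2\kappa|\Lambda|$ points, so at least half of $\Lambda$ satisfies $|k_i|\geq N/(16\kappa)$. This proves \eqref{eq:S}.

Let $\phi_u$, $s$ and $Y=s+Z$ refer to the filter $h$. Write $\partial$ for $(2\pi)^{-1}\partial/\partial u_i$, and set $V_u=P_\Lambda\partial\phi_u$. By Parseval's identity and \eqref{eq:tail},
\[
\norm{V_u}^2=\langle\partial\phi_u,V_u\rangle=\eta^2S,\qquad\norm{\partial V_u}^2\le\eta^2N^2S,\qquad\norm{\partial\phi_u}^2\le4\kappa^2\eta^2N^2|\Lambda|.
\]
The operator $\int V_u\otimes\partial\phi_u\rd u$ is the Fourier multiplier $\eta^2k_i^2\mathbf 1_\Lambda(k)$. Its squared Hilbert--Schmidt norm is thus at most $\eta^4N^2S$.

Let $\Delta=s-\E[s\mid Y]$. Condition on the number of jumps and on their sizes $x_1,x_2,\dots$. The locations $u^1,u^2,\dots$ are then independent and uniform, and their joint density with $Y$ is $\varphi(y-s)$, where $\varphi$ is the standard Gaussian density. For fixed $y$, the function
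\[
u^l\longmapsto\varphi(y-s)\,\big\langle s-\E[s\mid Y=y],V_{u^l}\big\rangle
\]
is smooth and periodic, so its derivative integrates to zero. Integrating also in $y$ and in the other locations gives, conditionally,
\[
x_l\eta^2S+\E\big\langle\Delta,\ \partial V_{u^l}+x_l\langle Z,\partial\phi_{u^l}\rangle V_{u^l}\big\rangle=0.
\]
Let $\chi(x)=\min(1,\eta^2|\Lambda|x^2)/x$ and $Q=K(\eta^{-1}|\Lambda|^{-1/2})$. Then
\[
\int x\chi\rd\nu=Q,\qquad\int\chi^2\rd\nu\le\eta^2|\Lambda|Q,\qquad\int x^2\chi^2\rd\nu\le Q.
\]
We multiply the previous identity by $\chi(x_l)$, sum over $l$, and remove the conditioning. This gives
\[
Q\eta^2S=-\E\langle\Delta,T\rangle,\qquad T=\sum_{(x,u)\in\Pi}\chi(x)\big[\partial V_u+x\langle Z,\partial\phi_u\rangle V_u\big].
\]
Since $Z$ is a standard Gaussian vector independent of $\Pi$,
\[
\E\norm T^2=\E\Big\lVert\sum_{\Pi}\chi(x)\,\partial V_u\Big\rVert^2+\E\Big\lVert\sum_{\Pi}x\chi(x)\,V_u\otimes\partial\phi_u\Big\rVert_{\mathrm{HS}}^2.
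\]
Apply \eqref{eq:iso} to both sums, using $\int\partial V_u\rd u=0$ in the first. The estimates above yield
\[
\E\norm T^2\le\eta^4N^2SQ\,\big(|\Lambda|+4\kappa^2|\Lambda|+Q\big).
\]
The vector $T$ lies in the range of $P_\Lambda$. By the Cauchy--Schwarz inequality and \eqref{eq:S},
\[
\mmse_\Lambda(h)\geq\frac{(Q\eta^2S)^2}{\E\norm T^2}\geq\frac{c\,Q|\Lambda|}{Q+|\Lambda|}\geq\frac c2\min(Q,|\Lambda|).\qedhere
\]
\end{proof}

\section{Deferred Proofs from Section~\ref{sec:examples}}\label{app:examples}

\begin{proof}[Proof of Proposition~\ref{prop:limit}]
Put $b=\beta/(2+(p-2)\beta)$ and $a=b/(1+b)=\beta/(2+(p-1)\beta)$. For $w_*$, the function $\Phi$ is a multiple of $r^{-\beta}$, so \eqref{eq:param} gives $R_*(D)\asymp D^{-b}$.

We first couple the two processes so that $s-s_*$ is driven by a Lévy noise $w'$ that has a logarithmic moment and satisfies $K'(r)=o(r^{-\beta})$ as $r\to0$. In case (a), let $w'$ be the jump part of $w$.

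In case (b), put $x(t)=\inf\{r>0:\nu((r,\infty))\le t\}$ for $t>0$, and define $x(t)\le0$ in the same way from the left tail for $t<0$. Away from $0$, the measure $\nu$ is the image of Lebesgue measure under $x$. The stable Lévy measure is the image under $x_*(\pm t)=\pm(c_\pm/t)^{1/\beta}$, $t>0$. We build both noises from one Poisson process on $\R\times\T^d$, so that $w'$ has jumps of size $x(t)-x_*(t)$. The logarithmic moment is inherited from the two noises. By assumption, for each $\eps>0$ there is $t_0$ such that $|x(t)-x_*(t)|\le\eps|t|^{-1/\beta}$ for $|t|\geq t_0$. Hence $K'(r)\le2t_0+C_\beta(\eps/r)^\beta$, as required.

It follows that $\Phi'(r)=o(r^{-\beta})$. Taking $n=\eps\theta^{-a}$ in \eqref{eq:power}, with $\eps$ arbitrary, shows that the coding cost $\cL'_\theta$ of $s-s_*$ is $o(\theta^{-a})$. With $D=\theta^{1-a}$, this means that $s-s_*$ has a reconstruction of distortion $o(D)$ and rate $o(D^{-b})$.

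Now reconstruct $s_*$ and $s-s_*$ through conditionally independent channels, and add the outputs. The resulting mutual information is at most the sum of the two rates, and the root mean square error is at most the sum of the two errors. The same applies with $s$ and $s_*$ exchanged. For each fixed $\eps\in(0,1/2)$, we obtain
\[
R_*((1+\eps)D)-o(D^{-b})\le R(D)\le R_*((1-\eps)D)+o(D^{-b}).
\]
The function $R_*$ is convex, non-increasing and of order $D^{-b}$, so $|R_*((1\pm\eps)D)-R_*(D)|\le C\eps R_*(D)$ for small $D$. Letting $\eps\to0$ completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:analytic}]
Consider the filter $g/\sqrt\theta$ with $\theta$ small, and put $\lambda=\log(1/\theta)$ and $t=v/\theta$. For $t\geq1$,
\[
B(v)\asymp(1+\log t)^{d/q},\qquad\sum_k\log(1+tg_k^2)\asymp(1+\log t)^{1+d/q},
\]
and \eqref{eq:simple} holds with $\delta=1/2$. The choice $v=\theta$ gives $F(v)\le C\Phi(\theta^{1/2})$. The choice $v=1$ gives $F(v)\le C\lambda^{1+d/q}$, because $\Phi(r)\le Cr^{-2}$ for $r\le1$.

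Conversely, if $v\geq\theta^{1/2}$, the first term of $F(v)$ is at least $c\lambda^{1+d/q}$. If $v<\theta^{1/2}$, then $\cE(v)\geq\cE(\theta^{1/2})\geq c\theta^{-1/2}$, and so $F(v)\geq c\Phi(\theta^{1/4})$. By Theorem~\ref{thm:main},
\[
c\min\big\{\lambda^{1+d/q},\Phi(\theta^{1/4})\big\}\le\cL_\theta\le C\min\big\{\lambda^{1+d/q},\Phi(\theta^{1/2})\big\}.
\]
Both sides are of order $\lambda^{1+d/q}$ under the first hypothesis, and of order $\lambda^{1+a}$ under the second. We conclude with \eqref{eq:curve}, since $\log(1/(\theta\cL_\theta))\sim\lambda$.
\end{proof}

\end{document}
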